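# Exact Kibble–Zurek Law for Multipartite Entanglement in the Quantum Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multipartite entanglement left by a slow quench of the quantum Ising chain, as witnessed by the quantum Fisher information density $f_Q$ of the order parameter. The transverse field crosses its critical value as $|g-1|\sim|t/\tau|^\alpha$, with any $\alpha>0$. We prove that $f_Q/\tau^{\alpha/(\alpha+1)}$ converges to a finite, strictly positive amplitude $A_\alpha$ that depends on $\alpha$ alone. The amplitude is the integral of a Fredholm determinant for $\alpha\le1$ and of a Fredholm Pfaffian for $\alpha>1$. For the linear quench we prove $f_Q=\sqrt\tau\,[A_1+B(\ln\tau)^{-3}+O((\ln\tau)^{-4})]$ and give formulas for both coefficients. The exponent is therefore exactly $1/2$, and the value $0.474$ fitted in earlier simulations is not asymptotic. We also show that optimizing over all single-spin generators leaves the exponent unchanged, and we determine the optimal amplitude within a factor $8/\pi^2$.

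## 1. Introduction

Multipartite entanglement is the resource behind quantum-enhanced metrology, and it is also a probe of many-body states. A convenient witness is the quantum Fisher information (QFI), whose density bounds from below the number of entangled particles [1, 2, 3].

The Kibble–Zurek mechanism (KZM) describes a system driven slowly through a continuous transition [4, 5]. Adiabaticity fails near the critical point, and a length set by the rate and the critical exponents is imprinted on the state. In the quantum Ising chain this length fixes the density of kinks, for both linear [6] and nonlinear [7] quenches.

Sun, Ge and Fan [8] asked whether KZM also governs the QFI. Their matrix-product-state simulations gave $f_Q\sim\tau^{0.474\pm0.002}$ for a linear quench, and exponents near $\alpha/(\alpha+1)$ for nonlinear ones. They attributed the deviations to long-range physics beyond KZM. More recently, Naik, Sun and Heyl observed numerically a Kibble–Zurek collapse of the QFI in three dimensions [9].

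The closest analytic work concerns correlation functions. For a linear quench, the spin correlator of the fully dephased state is a Toeplitz determinant with damped oscillations [10, 11, 12]. Before full dephasing, kink correlators are Pfaffians that involve a second length, of order $\sqrt\tau\ln\tau$ [12, 13]. Jindal and Jain, following Ref. [14], found that such a dephasing length is present for $\alpha\le1$ and absent for $\alpha>1$ [15].

These results do not determine the QFI, which sums the spin correlator over all distances. Distances beyond the Kibble–Zurek length could contribute to the sum, and the oscillations could cancel its leading term.

In this paper we exclude both possibilities and obtain

$$
f_Q=(A_\alpha+o(1))\,\tau^{\alpha/(\alpha+1)},\qquad 0<A_\alpha<\infty ,\tag{1}
$$

for every $\alpha>0$, with no dephasing approximation. The main new tool is a bound on spin correlations at all distances that is uniform in $\tau$. Positivity follows from an uncertainty relation between the magnetization and a kink current. We then find the finite-rate correction for the linear quench and treat arbitrary single-spin generators.

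Sections 2 and 3 introduce the ramps and the QFI. Section 4 proves Eq. (1) and the expansion for the linear quench. Section 5 optimizes the generator. Section 6 compares our results with Ref. [8], and Section 7 concludes.

## 2. Kibble–Zurek Mechanism for Power-Law Ramps

We consider a ring of an even number $N$ of spins with

$$
H(t)=-\sum_j\sigma_j^z\sigma_{j+1}^z-g(t)\sum_j\sigma_j^x ,\tag{2}
$$

$$
g(t)=1-\mu(t),\qquad \mu(t)=\operatorname{sgn}(t)\,|t/\tau|^\alpha\,h(t/\tau),\qquad -t_0\tau\le t\le\tau .\tag{3}
$$

Here $t_0>0$, the function $h$ is positive and $C^2$ on $[-t_0,1]$, $h(0)=h(1)=1$, and $\mu$ is increasing. The chain starts in its paramagnetic ground state and ends at $g=0$. The ramps of Ref. [8] have $h=1$ and start at $g=5$.

Throughout, $\tau$ is large and $c,C$ are positive constants that depend only on $\alpha,h,t_0$. The symbol $\asymp$ means equality up to such constants.

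The Kibble–Zurek length is $\xi=\tau^{\alpha/(\alpha+1)}$. We use the scaled time $s=t/\xi$, momentum $q=\xi k$ and distance $x=r/\xi$. The ramp ends at $s_f=\tau/\xi=\xi^{1/\alpha}$. The scaled detuning $m(s)=\xi\mu(\xi s)=\operatorname{sgn}(s)|s|^\alpha h(s/s_f)$ satisfies

$$
|m|\asymp|s|^\alpha,\qquad |m'|\le C|s|^{\alpha-1},\qquad |m''|\le C|s|^{\alpha-2},\tag{4}
$$

and also $|m''|\le C/\xi$ when $\alpha=1$. Dephasing after the crossing is measured by

$$
\Lambda=\int_1^{s_f}\frac gm\,ds .\tag{5}
$$

We have $\Lambda\asymp1$ for $\alpha>1$, $\Lambda=\frac12\ln\tau+O(1)$ for $\alpha=1$, and $\Lambda\asymp s_f^{1-\alpha}$ for $\alpha<1$. The dephasing length of Refs. [12, 15] is of order $\xi\Lambda$.

The amplitudes will be expressed through the parameter-free two-level problem

$$
i\frac{d\psi}{ds}=2\begin{pmatrix}\operatorname{sgn}(s)|s|^\alpha&q\\ q&-\operatorname{sgn}(s)|s|^\alpha\end{pmatrix}\psi,\qquad \|\psi\|=1,\quad \psi_2(-\infty)=0 .\tag{6}
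$$

Define

$$
p(q)=\lim_{s\to\infty}|\psi_1|^2,\qquad 
w(q)=\begin{cases}\lim_{s\to\infty}\psi_1\bar\psi_2\,e^{4is^{\alpha+1}/(\alpha+1)},&\alpha>1,\\ 0,&\alpha\le1,\end{cases}\tag{7}
$$

$$
K(y)=\int p(q)e^{iqy}\frac{dq}{2\pi},\qquad \Delta(y)=\int w(q)e^{iqy}\frac{dq}{2\pi}.\tag{8}
$$

The existence of these limits and integrals is shown in Section 4.1.

## 3. Quantum Fisher Information and Multipartite Entanglement

Let $\mathbf a_j$ be unit vectors. For a pure state and the generator $\frac12\sum_j\mathbf a_j\cdot\boldsymbol\sigma_j$, the QFI is $F_Q=\operatorname{Var}(\sum_j\mathbf a_j\cdot\boldsymbol\sigma_j)$. If $F_Q>kN$, the state contains at least $k+1$ entangled spins [1, 2].

Following Ref. [8], we first take $M=\sum_j\sigma_j^z$ and set $f_Q=\lim_{N\to\infty}\operatorname{Var}(M)/N$ in the final state. This state is even under the spin flip $\prod_j\sigma_j^x$, so odd operators have zero mean.

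The initial ground state is unique and gapped, so its correlations decay exponentially, uniformly in $N$ [16]. At fixed $\tau$, the Lieb–Robinson bound preserves this decay [17]. Hence, for a local, Hermitian, odd operator $O$ with translates $O_j$, the variance of $\sum_jO_j$ per site tends to $\sum_r\langle O_0O_r\rangle$. In particular,

$$
f_Q=\sum_{r\in\mathbb Z}G(r),\qquad G(r)=\langle\sigma_0^z\sigma_r^z\rangle .\tag{9}
$$

From now on, brackets refer to the final state in the limit $N\to\infty$.

## 4. Quantum Ising Model

### 4.1 Kink modes

We use fermionic kinks, as in Ref. [13]. Attach two Majorana operators to the bond $(j,j+1)$:

$$
\gamma_{j,1}=\Big(\prod_{i<j}\sigma_i^x\Big)\sigma_j^y,\qquad \gamma_{j,2}=\Big(\prod_{i\le j}\sigma_i^x\Big)\sigma_{j+1}^z .
$$

Then $\sigma_j^z\sigma_{j+1}^z=i\gamma_{j,1}\gamma_{j,2}$ and $\sigma_j^x=i\gamma_{j-1,2}\gamma_{j,1}$. The fermion $d_j=(\gamma_{j,1}-i\gamma_{j,2})/2$ has the kink number $n_j=(1-\sigma_j^z\sigma_{j+1}^z)/2$ as its occupation. The state is $\prod_{k>0}(u_k-iv_kd_k^\dagger d_{-k}^\dagger)|0\rangle$, where

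$$
i\frac d{dt}\begin{pmatrix}v_k\\u_k\end{pmatrix}=2\begin{pmatrix}1-g\cos k&g\sin k\\ g\sin k&-1+g\cos k\end{pmatrix}\begin{pmatrix}v_k\\u_k\end{pmatrix}.\tag{10}
$$

At the final time put $p_k=|v_k|^2$ and $w_k=v_k\bar u_k$, which are even and odd in $k$, respectively. Then

$$
K_j:=\langle d_j^\dagger d_0\rangle=\int_{-\pi}^{\pi}p_ke^{ikj}\frac{dk}{2\pi},\qquad 
\Delta_j:=\langle d_jd_0\rangle=i\int_{-\pi}^{\pi}w_ke^{ikj}\frac{dk}{2\pi}.\tag{11}
$$

The levels of Eq. (10) are $\pm2\omega$, with $\omega^2=|1-ge^{ik}|^2=\mu^2+4g\sin^2(k/2)$. The mixing angle is $\theta=-\arg(1-ge^{ik})$, and it vanishes at the final time. With $\Omega=\xi\omega$ and primes denoting $d/ds$,

$$
\Omega\asymp|m|+|q|,\qquad |\Omega'|\le|m'|,\qquad \theta'=-m'\,\xi\sin k/\Omega^2 .
$$

Pass to the instantaneous eigenbasis and remove the dynamical phases. The generator is then off-diagonal, with entries $\pm\frac12\theta'e^{\pm4i\int\Omega}$. We call the distance of this propagator from the identity the *adiabatic error*. On any interval it is at most $\int|\theta'|$.

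Since $\theta$ is monotone, $\int|\theta'|\le\pi$. One integration by parts therefore gives a second bound on the adiabatic error,

$$
C\Big(\sup|\eta|+\int|\eta'|\,ds\Big),\qquad \eta=\frac{\theta'}{\Omega},\tag{12}
$$

where $|\eta|\le C|q||m'|/\Omega^3$ and $|\eta'|\le C|q|\,(|m''|/\Omega^3+m'^2/\Omega^4)$.

**Lemma 1.** *(a) For $X\ge1$, the adiabatic error on each of the regions $s\le-X$ and $s\ge X$ is at most $CX^{-1-\alpha}$, for all $k$.*

*(b) At the final time, $|v_k|\le C(1+|q|)^{-\beta}$ with $\beta=1+\min(\alpha,1/\alpha)$.*

*Proof.* Equation (4) gives $|\eta|\le C|s|^{-1-\alpha}$ and $|\eta'|\le C|s|^{-2-\alpha}$, which proves (a).

For (b), let $|q|\ge1$ and $X=|q|^{1/\alpha}$. The outer regions contribute $C|q|^{-1-1/\alpha}$. On $|s|\le X$ we use $\Omega\ge c|q|$.

If $\alpha\ge1$, the bound (12) on this interval is at most $C(X^{\alpha-1}/q^2+X^{2\alpha-1}/|q|^3)\le C|q|^{-1-1/\alpha}$.

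If $\alpha<1$, we apply (12) only on $1/|q|\le|s|\le X$. There $|\eta|\le C|s|^{\alpha-1}/q^2$ and $|\eta'|\le C|s|^{\alpha-2}/q^2$, which gives $C|q|^{-1-\alpha}$. On $|s|\le1/|q|$ we have $\int|\theta'|\le C|q|^{-1-\alpha}$. ∎

Define the phases

$$
\varphi_\tau=4\int_0^{s_f}m\,ds,\qquad \Phi_\tau(q)=4\int_1^{s_f}(\Omega-m)\,ds .
$$

**Lemma 2.** *As $\tau\to\infty$, $p_{q/\xi}\to p(q)$ and $w_{q/\xi}\,e^{i\varphi_\tau+i\Phi_\tau(q)}\to z(q)$, locally uniformly and in $L^1$. The limits are continuous, with $p(0)=1$ and $|z|^2=p(1-p)\not\equiv0$. For $\alpha\le1$, $\partial_q\Phi_\tau/\Lambda\to4q$ locally uniformly. For every $\alpha$,*

$$
\xi K_{\lfloor\xi y\rfloor}\to K(y),\qquad -i\xi e^{i\varphi_\tau}\Delta_{\lfloor\xi y\rfloor}\to\Delta(y)\tag{13}
$$

*locally uniformly, and $|K_j|+|\Delta_j|\le C/\xi$.*

*Proof.* Lemma 1(a) holds for Eq. (6) with the same proof. It shows that $\psi$ exists and that the limits $p$ and

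$$
z(q)=\lim_{X\to\infty}\psi_1\bar\psi_2(X)\,\exp\Big(4i\int_0^1s^\alpha ds+4i\int_1^X\sqrt{s^{2\alpha}+q^2}\,ds\Big)
$$

are attained locally uniformly in $q$.

Fix $X$. On $[-X,X]$ the scaled matrix of Eq. (10) converges to that of Eq. (6), and the eigenprojections at $s=\pm X$ converge as well. Outside this interval the evolution is adiabatic up to $CX^{-1-\alpha}$. Letting $\tau\to\infty$ and then $X\to\infty$ proves local uniform convergence.

Since $\beta>1$, Lemma 1(b) gives convergence in $L^1$ and the bound on $K_j,\Delta_j$. At $q=0$ Eq. (6) is diagonal, so $p(0)=1$. As $p$ is continuous and decays, $z\not\equiv0$.

For $\alpha>1$ we have $0\le\Omega-m\le Cq^2s^{-\alpha}$. Thus $\Phi_\tau$ converges to a limit $\Phi_\infty$, and $w=ze^{-i\Phi_\infty}$. This gives Eq. (13).

For $\alpha\le1$ we use $\partial_q\Phi_\tau=4\xi\sin k\int_1^{s_f}(g/\Omega)\,ds$. Since $\Lambda\to\infty$ and $\Omega/m\to1$ at large $s$, it follows that $\partial_q\Phi_\tau/\Lambda\to4q$. On a compact interval avoiding $q=0$, take $\Phi_\tau/\Lambda$ as the integration variable in Eq. (11). The Riemann–Lebesgue lemma then gives $\xi\Delta_{\lfloor\xi y\rfloor}\to0$. ∎

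Large distances are controlled by two quantities. The first is

$$
V(r)=\sum_j\min(|j|,r)\,|\Delta_j|^2 .
$$

The second is the error $\epsilon(r)$ of best uniform approximation of $(p_k,w_k)$ by trigonometric polynomials of degree at most $r$. Put $\Lambda_*=\Lambda$ for $\alpha\ge1$ and $\Lambda_*=s_f$ for $\alpha<1$.

**Lemma 3.** *With $x=r/\xi$,*

*(a) $V(r)\ge c\min(x,\Lambda)-C$;*

*(b) $\epsilon(r)\le C(1+x/\Lambda_*)^{-3/2}$.*

*Proof.* (a) For $\alpha>1$ there is nothing to prove, since $\Lambda$ is bounded. For $\alpha\le1$, use $\min(|j|,L)\ge\frac L4|e^{2ij/L}-1|^2$ with $L=\xi\Lambda$. Parseval's identity gives

$$
V(\xi\Lambda)\ge\frac{\Lambda}{8\pi}\int\big|w_{(q+2/\Lambda)/\xi}-w_{q/\xi}\big|^2dq .
$$

By Lemma 2, the integrand tends locally uniformly to $|z(q)|^2|e^{-8iq}-1|^2$. Hence $V(\xi\Lambda)\ge c\Lambda$. Since $V$ is increasing and concave with $V(0)=0$, the claim follows.

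(b) We use Jackson's theorem [18]: a periodic function whose sixth derivative is bounded by $L^6$ lies within $C(L/r)^6$ of a trigonometric polynomial of degree $r$.

The propagator of Eq. (10) over a time $T$ is entire in $k$, with norm at most $e^{CT|\operatorname{Im}k|}$ for $|\operatorname{Im}k|\le1$. The initial eigenprojection is analytic in a fixed strip. So $p_k$ and $w_k$ extend to bounded analytic functions on $|\operatorname{Im}k|\le c/\tau$. Cauchy's estimate gives $\epsilon(r)\le C(s_f/x)^6$, which settles $\alpha<1$.

Now let $\alpha\ge1$. We may assume $\rho=x/\Lambda\ge1$, and we set $X=\rho^{3/4}$. If $X\ge\min(1,t_0)s_f$, then $s_f/x\le C\rho^{-1/4}$ and the previous bound suffices.

Otherwise put $\mu_1=X^\alpha/\xi\le1$ and $L=\xi X\Lambda$. Define $\tilde p_k,\tilde w_k$ by making the evolution exactly adiabatic for $|s|\ge X$. These functions extend to bounded analytic functions on $|\operatorname{Re}k|\le3\mu_1$, $|\operatorname{Im}k|\le c/L$, for three reasons:

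- The nonadiabatic stage lasts a time $2\xi X\le CL$.
- The eigenprojections at $s=\pm X$ are analytic and bounded for $|\operatorname{Im}k|\le c\mu_1$, and $1/L\le C\mu_1$.
- For $t\ge\xi X$ we have $|\partial_k\omega|=|g\sin k/\omega|\le C\mu_1/\mu(t)$. The time integral of this bound is at most $CL$, so the adiabatic phase has bounded imaginary part.

Multiply $\tilde p_k,\tilde w_k$ by $\chi(k/\mu_1)$, where $\chi$ is a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. The products have sixth derivatives $O(L^6)$. They differ from $p_k,w_k$ by $O(X^{-1-\alpha})$, by Lemma 1(a) and, for $|k|\ge\mu_1$, by Lemma 1(b). Therefore

$$
\epsilon(r)\le CX^{-1-\alpha}+C(X/\rho)^6\le C\rho^{-3/2}.\qquad ∎
$$

### 4.2 Correlations at all distances

For real $f\in\ell^2(\mathbb Z;\mathbb R^2)$, write $\gamma(f)=\sum_{j,a}f_{j,a}\gamma_{j,a}$. Let $\mathcal O_j$ be the set of operators $\sigma_j^z\gamma(f)\gamma(f')$, where $f,f'$ are unit vectors supported on bonds within distance $\xi$ of $j$. This set contains $\sigma_j^z$ and, up to a phase, $\sigma_j^y$.

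**Proposition 4.** *For $O\in\mathcal O_0$, $O'\in\mathcal O_r$ and $x=|r|/\xi$,*

$$
|\langle OO'\rangle|\le C\,e^{-c\min(x,\Lambda)}\,(1+x/\Lambda_*)^{-3/2}\le C(1+x)^{-3/2}.\tag{14}
$$

*Proof.* The second inequality holds because $\Lambda_*\le C\Lambda^C$. For the first, we may take $r\ge16\xi$.

*Step 1: an overlap formula.* Define $J$ by $\langle\gamma(f)\gamma(f')\rangle=(f,f')+i(f,Jf')$. It is a real antisymmetric convolution operator with $J^2=-1$. Its symbol is affine in $p_k,w_k,\bar w_k$.

The product $OO'$ is the string $\prod_{j=0}^{r-1}i\gamma_{j,1}\gamma_{j,2}$ times a pair of Majorana operators at each end. By conjugation it acts on vectors $f$ as $R=\Theta R_0R_r$. Here $\Theta$ equals $-1$ on the bonds $0,\dots,r-1$ and $+1$ elsewhere, and $R_0,R_r$ are planar rotations supported near the two ends. Put

$$
Z=\tfrac12(J+RJR^T),\qquad Y=\tfrac12(J-RJR^T).
$$

These operators are antisymmetric, they anticommute, and $Z^TZ+Y^TY=1$. On an eigenspace of $Z^TZ$ with eigenvalue in $(0,1)$, they define two anticommuting complex structures. Such eigenvalues therefore have multiplicity divisible by four.

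The overlap formula for pure Gaussian states [19] reads $|\langle OO'\rangle|^8=\det(1-Y^TY)$. It passes to $N=\infty$ because $R-1$ has finite rank. Let $\nu$ be the smallest singular value of $Z$. Keep one quadruple of eigenvalues $\nu^2$, and apply $1-y\le e^{-y}$ to all others. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, this gives

$$
|\langle OO'\rangle|\le\nu\,\exp\big(\tfrac12-\tfrac18\|Y\|_2^2\big).\tag{15}
$$

*Step 2: the exponential factor.* We have $2\|Y\|_2=\|[J,R]\|_2$ and $\|R-\Theta\|_2\le4$. In terms of the $2\times2$ blocks $J_j$ of $J$,

$$
\|[J,\Theta]\|_2^2=8\sum_j\min(|j|,r)\,\|J_j\|_2^2\ge cV(r).
$$

Lemma 3(a) gives $\|Y\|_2^2\ge c\min(x,\Lambda)-C$.

*Step 3: a zero mode.* Let $\Theta_+$ equal $-1$ on all bonds $j\ge0$ and $+1$ elsewhere, and put $R_+=\Theta_+R_0$. Form $Z_+,Y_+$ from $R_+$ as above. The operator $Y_+$ is compact, because $J$ is a norm limit of finite-range operators.

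The number $\dim\ker Z_+$ modulo $4$ is invariant under norm-continuous deformations; this is the $\mathbb Z_2$ index of Araki and Evans [20]. Indeed, the number of eigenvalues of $Z_+^TZ_+$ below a regular value in $(0,1)$ is locally constant, and the nonzero ones come in quadruples.

Deform $R_0$ to the identity, run the ramp backwards, and send the initial field to infinity. We arrive at the state with all $\sigma_j^x=1$, in which $J$ pairs $\gamma_{j-1,2}$ with $\gamma_{j,1}$. The reflection $\Theta_+$ cuts exactly one pair, so the kernel has dimension two. Hence the original $Z_+$ has a nonzero kernel, and there is a unit vector $\zeta$ with $\{J,R_+\}\zeta=0$.

*Step 4: localization.* Choose $\tilde J$ of range at most $r/8$ with $\delta:=\|J-\tilde J\|\le C\epsilon(r/8)$. Let $\Pi_1$ and $\Pi_2$ project on the bonds $j\ge r/4$ and $j\ge r/2$.

Since $R_+=-1$ on bonds $j>\xi$, we have $\Pi_1\{\tilde J,R_+\}=-2\Pi_1\tilde J$. Applying this to $\zeta$ gives $\|\Pi_1J\zeta\|\le2\delta$. Writing $\zeta=-J(J\zeta)$ and using $\|\Pi_2J(1-\Pi_1)\|\le\delta$, we get $\|\Pi_2\zeta\|\le3\delta$.

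Finally, $R-R_+=(R-R_+)\Pi_2$, so $\|\{J,R\}\zeta\|\le10\delta$. Because $2ZR=\{J,R\}$, this means $\nu\le5\delta$. Equation (15), Step 2 and Lemma 3(b) now give Eq. (14). ∎

### 4.3 Quantum Fisher information after a slow quench

For an even real kernel $K$ and an odd kernel $\Delta$, define the Fredholm Pfaffian [21]

$$
D[K,\Delta](x)=\sum_{n\ge0}\frac{(-2)^n}{n!}\int_{[0,x]^n}\operatorname{Pf}\left[\begin{pmatrix}\overline{\Delta(y_b-y_a)}&K(y_a-y_b)\\-K(y_a-y_b)&\Delta(y_a-y_b)\end{pmatrix}\right]_{a,b=1}^{n}d^ny .\tag{16}
$$

Let $D_\alpha$ denote this function for the kernels (8). For $\alpha\le1$ it reduces to $\det(1-2K_x)$, where $K_x$ is the operator with kernel $K(y-y')$ on $L^2[0,x]$.

**Theorem 1.** *For every $\alpha>0$ and every ramp (3),*

$$
\lim_{\tau\to\infty}\frac{f_Q}{\tau^{\alpha/(\alpha+1)}}=A_\alpha:=2\int_0^\infty D_\alpha(x)\,dx .\tag{17}
$$

*The integral converges absolutely, and $A_\alpha>0$.*

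*Proof of convergence.* Expand $G(r)=\langle\prod_{j=0}^{r-1}(1-2n_j)\rangle$ and apply Wick's theorem. The result is Eq. (16) with lattice sums and the kernels (11). A constant phase of $\Delta$ cancels in every term.

By Hadamard's inequality and Lemma 2, the $n$th term is at most $(Cx)^nn^{n/2}/n!$. Equation (13) therefore gives $G(\lfloor\xi x\rfloor)\to D_\alpha(x)$ for each $x\ge0$. Proposition 4 supplies an integrable majorant, so the convergence holds in $L^1$. Equation (9) then gives Eq. (17).

*Proof of positivity.* We bound the fluctuation of $M$ from below by an uncertainty relation, in the spirit of Ref. [22].

Take the block of bonds $0,\dots,\ell-1$, with $\ell=2\lfloor c_0\xi\rfloor$ and $c_0$ small. Let $f_1,f_2$ be the normalized indicator functions of its two halves. Define

$$
Q=i\big[d^\dagger(f_1)d(f_2)-d^\dagger(f_2)d(f_1)\big],\qquad O=\sigma_0^zQ .
$$

The current $Q$ has norm one and commutes with $\sigma_j^z$ unless $0<j<\ell$. Thus $O$ is Hermitian and odd. It is a linear combination of a bounded number of elements of $\mathcal O_0$ with bounded coefficients, so Proposition 4 gives $\sum_r|\langle O_0O_r\rangle|\le C\xi$.

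Next, let

$$
T=i[M,O]=i[W,Q],\qquad W=\sigma_0^z\sum_{j=1}^{\ell-1}\sigma_j^z .
$$

The operator $T$ has norm at most $2\ell$. It conserves the number $\mathcal N$ of kinks in the block and vanishes for $\mathcal N=0$. A single kink on bond $j$ gives $W=2j-\ell+1$. On $\mathcal N=1$, therefore, $T$ has the matrix

$$
t_{jj'}=2|j-j'|\,\big[f_1(j)f_2(j')+f_2(j)f_1(j')\big]\ge0,\qquad \sum_{j,j'}t_{jj'}=\ell^2 .
$$

The difference $T-\sum t_{jj'}d_j^\dagger d_{j'}$ vanishes for $\mathcal N\le1$. In every other sector its norm is at most $2\ell(1+\mathcal N)\le3\ell\,\mathcal N(\mathcal N-1)$.

Wick's theorem and Lemma 2 give $\langle\mathcal N(\mathcal N-1)\rangle\le C\ell^2/\xi^2$. Since $K$ is continuous and $K(0)>0$, we also have $K_j\ge c/\xi$ for $|j|\le\ell$ when $c_0$ is small. Hence

$$
\langle T\rangle\ge c\,\ell^2/\xi-C\ell^3/\xi^2\ge c'\xi
$$

for a sufficiently small fixed $c_0$.

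On the ring, the uncertainty relation gives $4\operatorname{Var}(M)\operatorname{Var}(\sum_jO_j)\ge N^2\langle T\rangle^2$. Dividing by $N^2$ and letting $N\to\infty$, we obtain $f_Q\ge c\xi$. ∎

### 4.4 Linear quench

For $\alpha=1$, Eq. (6) is the Landau–Zener problem [23]. It gives $p(q)=e^{-2\pi q^2}$ and

$$
K(y)=\frac{e^{-y^2/8\pi}}{2\pi\sqrt2}.
$$

Let $F_x$ be the rank-two operator with kernel $1+yy'$ on $L^2[0,x]$. Let $E(x)$ be the coefficient of $\lambda^2$ in $\det(1-2K_x+2\lambda F_x)$.

**Theorem 2.** *For $\alpha=1$ and every ramp (3),*

$$
f_Q=\sqrt\tau\,\Big[A_1+\frac{B}{(\ln\tau)^3}+O\big((\ln\tau)^{-4}\big)\Big],\tag{18}
$$

*where*

$$
A_1=2\int_0^\infty\det(1-2K_x)\,dx>0,\qquad B=\frac14\int_0^\infty E(x)\,dx .
$$

*Proof.* *Step 1: the modes.* The solution of Eq. (6) is $\psi_1=e^{-\pi q^2/4}\mathcal D_{-iq^2}(-2e^{i\pi/4}s)$, with $\mathcal D$ the parabolic cylinder function. Its standard asymptotics give, in agreement with Refs. [11, 12],

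$$
w_*(q):=\lim_{s\to\infty}\psi_1\bar\psi_2\,e^{2is^2+2iq^2\ln s}=\frac{\sqrt{2\pi}\,e^{3\pi i/4}\,q\,e^{-3\pi q^2/2}\,4^{-iq^2}}{\Gamma(1-iq^2)} .\tag{19}
$$

This is an odd Schwartz function with $|w_*'(0)|^2=2\pi$. It satisfies $z=w_*e^{i\Phi_0}$, where

$$
\Phi_0(q)=4\int_1^\infty\Big(\sqrt{s^2+q^2}-s-\frac{q^2}{2s}\Big)ds .
$$

Repeat the proof of Lemma 2 with $X=\xi^{1/4}$ and $|q|\le\xi^{1/10}$. On $[-X,X]$ the lattice and limiting matrices differ by $O(X^2/\xi)$. The total error is therefore $O(X^3/\xi+X^{-2})=O(\xi^{-1/4})$.

For $s\ge1$ we have $|m-s|\le Cs^2/\xi$, $1-g\le Cs/\xi$, and $\Omega^2=m^2+gq^2+O(q^4/\xi^2)$. These estimates give $\Phi_\tau=2\Lambda q^2+\Phi_0+O(\xi^{-1/2})$ in the same range of $q$. Lemma 1(b) controls the remaining momenta. Thus, in $L^1(dq)$,

$$
p_{q/\xi}=p+O(\xi^{-1/10}),\qquad e^{i\varphi_\tau}w_{q/\xi}=w_*e^{-2i\Lambda q^2}+O(\xi^{-1/10}).
$$

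Let $\Delta_\Lambda(y)=\int w_*(q)e^{-2i\Lambda q^2+iqy}\,dq/2\pi$. Both $K$ and $\Delta_\Lambda$ are Lipschitz, uniformly in $\Lambda$. So the scaled lattice kernels differ from them by $O(\xi^{-1/10})$, up to a constant phase of $\Delta$. Hadamard's inequality, applied term by term, gives

$$
G(r)=D[K,\Delta_\Lambda](x)+O\big(\xi^{-1/10}e^{Cx^2}\big).
$$

We use this for $x\le x_0=C_0\ln\Lambda$, where the error is smaller than every power of $1/\Lambda$. The same is true of the error made in replacing the sum over $r$ by an integral.

Stationary phase at $q=0$ gives

$$
\Delta_\Lambda(y)=by+O\big(\Lambda^{-5/2}(1+|y|)^C\big),\qquad |b|^2=\frac1{64\Lambda^3}.\tag{20}
$$

The factor $(\ln\tau)^{-3/2}$ in this anomalous correlator already appears in Ref. [12].

*Step 2: expansion in the anomalous kernel.* Regard $\Delta$ as an operator on $L^2[0,x]$. The square of a Fredholm Pfaffian is a Fredholm determinant [21]:

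$$
D[K,\Delta]^2=\det\begin{pmatrix}1-2K_x&2\Delta\\-2\Delta^\dagger&1-2K_x\end{pmatrix}.\tag{21}
$$

Replace $\Delta^\dagger$ by an independent smooth antisymmetric kernel $\tilde\Delta$. For trace-class $\mathcal T$ one has $|\det(1+\mathcal T)|^2\le\exp\operatorname{tr}(\mathcal T+\mathcal T^\dagger+\mathcal T^\dagger\mathcal T)$. Also $\operatorname{tr}(K_x-K_x^2)\ge x\int p(1-p)\,dq/2\pi$. Hence

$$
|D|\le\exp\big(-cx+\|\Delta\|_2^2+\|\tilde\Delta\|_2^2\big).
$$

Every term in Eq. (16) has equal degree in $\Delta$ and $\tilde\Delta$. Cauchy's estimates therefore give, for $\|\Delta\|_2\le\frac12$,

$$
D[K,\Delta]=D_1(x)+\mathcal B_x(\Delta,\Delta^\dagger)+O\big(e^{-cx}\|\Delta\|_2^4\big),\tag{22}
$$

where $\mathcal B_x$ is a bilinear form of norm at most $Ce^{-cx}$.

For the rank-two kernel $\Delta=b(y-y')$, a Schur complement in Eq. (21) gives

$$
D[K,\Delta]=D_1\,(1+4|b|^2\det\mathcal G),\qquad \mathcal G_{ij}=\big(y^i,(1-2K_x)^{-1}y^j\big),\quad i,j\in\{0,1\}.
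$$

Since $4D_1\det\mathcal G=E$, this shows that $\mathcal B_x=|b|^2E(x)$ for this kernel. The identity extends by continuity to the isolated zeros of $D_1$. In particular, $D_1$ and $E$ decay exponentially.

Combining Eqs. (20) and (22), for $x\le x_0$,

$$
D[K,\Delta_\Lambda](x)=D_1(x)+\frac{E(x)}{64\Lambda^3}+O\big(\Lambda^{-4}e^{-cx}\big).
$$

*Step 3: summation.* By Proposition 4, distances $x>x_0$ contribute at most $C(e^{-cx_0}+\Lambda e^{-c\Lambda})$ to $f_Q/\xi$. This is $O(\Lambda^{-4})$ for large $C_0$, and so are the tails of $D_1$ and $E$. Summing over both signs of $r$ and using $2\Lambda=\ln\tau+O(1)$ gives Eq. (18). ∎

## 5. Optimal Generator

The order parameter is only one possible generator. Let

$$
f_Q^{\max}=\limsup_{N\to\infty}\frac1N\max_{\{\mathbf a_j\}}\operatorname{Var}\Big(\sum_j\mathbf a_j\cdot\boldsymbol\sigma_j\Big).
$$

Define $S_\alpha(\kappa)=2\int_0^\infty D_\alpha(x)\cos(\kappa x)\,dx$ and $S_\alpha^*=\max_\kappa S_\alpha(\kappa)$. Note that $A_\alpha\le S_\alpha^*<\infty$.

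**Theorem 3.** *For every $\alpha>0$ and every ramp (3),*

$$
\frac8{\pi^2}\,S_\alpha^*\le\liminf_{\tau\to\infty}\frac{f_Q^{\max}}\xi\le\limsup_{\tau\to\infty}\frac{f_Q^{\max}}\xi\le S_\alpha^* .\tag{23}
$$

*Proof.* Let $\hat G(k)=\sum_rG(r)e^{ikr}\ge0$. We have shown that $G(\lfloor\xi x\rfloor)\to D_\alpha$ in $L^1$. Approximating $D_\alpha(|x|)$ in $L^1$ by a smooth function of compact support shows that $\hat G(k)/\xi-S_\alpha(\xi k)\to0$ uniformly for $|k|\le\pi$.

For the upper bound we treat the three spin components separately.

- The $z$ component has variance per site at most $\max_k\hat G(k)=(S_\alpha^*+o(1))\xi$.
- The operator $\sigma_0^y$ changes the kink occupations of the bonds $-1$ and $0$. Both are empty with probability at least $1-2K_0$, so $|\langle\sigma_0^y\sigma_r^y\rangle|\le2\sqrt{2K_0}\to0$ for $|r|\ge2$. By Proposition 4 and dominated convergence, the $y$ component has variance per site $o(\xi)$.
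- The $x$ component is quadratic in fermions. By Wick's theorem its variance per site is at most $C\sum_j\|J_j\|_2^2=O(1)$.

The triangle inequality for standard deviations gives the upper bound.

For the lower bound, take $\mathbf a_j=\operatorname{sgn}\cos(kj+\phi)\,\hat{\mathbf z}$ and average over $\phi$. The mean variance per site tends to

$$
\frac8{\pi^2}\sum_{n=1,3,5,\dots}\frac{\hat G(nk)}{n^2}\ge\frac8{\pi^2}\,\hat G(k).
$$

Choosing $k$ to maximize $\hat G$ completes the proof. ∎

There is also an elementary lower bound with an explicit constant. Take $\mathbf a_j=\pm\hat{\mathbf z}$, with independent random signs on blocks of $L$ sites. Since $G(r)\ge1-2K_0|r|$, the mean variance per site is at least $L-\frac23K_0L^2$. Optimizing $L$ gives $f_Q^{\max}\ge(\frac38-o(1))/K_0$. A sufficiently slow linear quench therefore entangles at least $3.33\sqrt\tau$ spins.

## 6. Discussion

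Theorem 1 shows that the QFI carries no anomalous exponent for any power-law ramp. The small deviations reported in Ref. [8] must therefore vanish as $\tau\to\infty$. For the linear quench, Theorem 2 gives a rate:

$$
\log_2\frac{f_Q(2\tau)}{f_Q(\tau)}=\frac12+O\big((\ln\tau)^{-4}\big).
$$

The suggestion in Ref. [8] that long-range physics affects the QFI is correct in a weaker form. Coherent kink pairs spread over the length $\xi\Lambda$. For $\alpha>1$ this is comparable to $\xi$, and the pair coherence survives in the Pfaffian amplitude. For $\alpha\le1$ the partners separate by much more than $\xi$, and only the determinant remains. In the marginal case $\alpha=1$, the anomalous correlator at distance $\xi$ is suppressed by $(\ln\tau)^{-3/2}$, and it enters $f_Q$ through its square.

We have not evaluated $A_\alpha$ or $B$ numerically, and we have not determined the sign of $B$ or proved that it is nonzero. We also do not claim to reproduce the fitted value $0.474$. The quench times $\tau=2$ and $\tau=20$ quoted in Ref. [8] have $\ln\tau<3$, which is too small for an expansion in $1/\ln\tau$.

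The logarithm is, however, certainly present in the structure factor. Inserting $\cos(\kappa r/\xi)$ in the proof of Theorem 2 gives the same expansion for $\hat G(\kappa/\xi)$, with coefficient $\frac14\int_0^\infty E(x)\cos(\kappa x)\,dx$. The function $E(x)=x^4/3+O(x^5)$ is nonzero and decays exponentially. This coefficient is therefore analytic in $\kappa$ and can vanish only at isolated points.

## 7. Summary and Outlook

We have proved that the QFI density after a slow quench of the Ising chain is asymptotic to a positive multiple of the Kibble–Zurek length, for every ramp exponent. The amplitude depends only on that exponent and is given by Eq. (17). For the linear quench, the relative correction is $O((\ln\tau)^{-3})$ with the coefficient given in Theorem 2. No single-spin generator yields a different power law.

Two extensions seem within reach of the same method. One is to stop the ramp at a nonzero field in the ordered phase. The other is to treat string generators at topological transitions of free fermions, where an index like that of Proposition 4 is available. Interacting chains, higher dimensions and the Lipkin–Meshkov–Glick model considered in Ref. [8] lie outside our proofs.
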